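\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\bk}{\mathbf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
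\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\epsilon}

\title{\textbf{Infinitely many rigid maximal Cohen-Macaulay modules of the same rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bk$ be an algebraically closed field of positive characteristic. We construct a complete local normal Gorenstein domain over $\bk$ that has infinitely many non-isomorphic, indecomposable, rigid maximal Cohen-Macaulay modules of the same rank. This disproves two conjectures of Dao and Shipman. The modules come from the Frobenius orbit of a solution to a system of twisted Fermat equations. We encode these solutions in complexes of bounded rank over a Segre product, and then transfer them to a commutative ring by means of an exceptional collection.
\end{abstract}

\section{Introduction}

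A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. A rigid module over a finite dimensional algebra has an open orbit in its representation scheme, so there are only finitely many in each dimension \cite{Ga}. It is natural to expect the same of maximal Cohen-Macaulay (MCM) modules over a complete local ring, since they are representations on free modules over a Noether normalization. The obstacle is that these representations do not form a scheme of finite type. Dao and Shipman \cite{DS} overcame it in the graded case and proved finiteness for completions of graded isolated singularities. They proposed the following general statements.

\begin{conjecture}[{\cite[\S4]{DS}}]
Fix an integer $N$.
\begin{enumerate}
\item A complete Noetherian local ring has only finitely many isomorphism classes of rigid MCM modules of multiplicity at most $N$.
\item A complete Noetherian local domain has only finitely many isomorphism classes of rigid MCM modules of rank at most $N$.
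\end{enumerate}
\end{conjecture}

Other results point in the same direction. Dao and Kurano \cite{DK} proved finiteness of the rank one MCM modules for several classes of rings. Eisele \cite{Ei} proved finiteness of the rigid lattices of each rank over an order in a separable algebra over the Witt vectors. Non-free rigid ideals over one-dimensional Gorenstein domains were found recently \cite{CGI,Ph}, but they do not contradict finiteness. We show that both parts of the conjecture are false, even for well-behaved rings.

\begin{mainthm}
Let $\bk$ be an algebraically closed field of characteristic $p>0$. There are a complete local normal Gorenstein domain with coefficient field $\bk$ and an integer $r$ such that the domain has infinitely many pairwise non-isomorphic, indecomposable, rigid MCM modules of rank $r$.
\end{mainthm}

Most of the work goes into a noncommutative version, which shows that the finiteness in Eisele's theorem fails for algebras over a base of higher dimension.

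\begin{thmA}
Over $\Sigma=\bk[[u_1,\dots,u_{17}]]$ there is a module-finite algebra with infinitely many pairwise non-isomorphic rigid modules that are free over $\Sigma$ of the same finite rank.
\end{thmA}

Here is the idea. Fix $\delta\geq2$ prime to $p$. If $q=1+\delta m$ is a power of $p$, the equation
\[ t_0z_0^\delta+t_1z_1^\delta=(t_0+t_1)y^\delta \]
has the solution $(t_0^m,t_1^m,(t_0+t_1)^m)$. This is the classical mechanism behind the isotrivial exceptions to the Mordell conjecture in characteristic $p$ \cite{Sa}. A large system of such equations has no first order deformations of this solution, other than rescalings, in degrees up to a large multiple of $m$. It has many in higher degrees. We discard those by letting the solution act on modules over a Segre product that vanish in high degrees.

These modules need an unbounded number of generators. However, as in Horrocks' correspondence \cite{Ho}, they are the cohomology of free complexes of bounded rank. The complexes have unwanted deformations of their own, but only in low degrees. We remove these by framing each complex with values in the cohomology of its mirror image under the symmetry of the Segre product. Thus the two halves of the construction rigidify each other.

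Section \ref{sec:main} builds the complexes and Section \ref{sec:mark} assembles them into one dg algebra. Section \ref{sec:rigid} proves rigidity. Section \ref{sec:comm} passes to a commutative ring, using Orlov's method of realizing quiver algebras on projective bundles \cite{O}. The final section lists some questions.

\section{Main constructions}\label{sec:main}

Put $n=8$ and
\[ S=\bk[z_0,\dots,z_n,w_0,\dots,w_n],\qquad B=\bk[t_0,\dots,t_n,s_0,\dots,s_n]. \]
The $z_i,t_i$ have bidegree $(1,0)$ and the $w_i,s_i$ have bidegree $(0,1)$. The \emph{weight} is the first degree minus the second, and $N_{[a]}$ is the weight $a$ part of a module $N$. We write $N_{z\geq l}$ and $N_{w\geq l}$ for the parts of a bigraded $S$-module whose first, respectively second, degree is at least $l$. A prime denotes the \emph{mirror image}, obtained by exchanging $z,t$ with $w,s$.

Let $R=B_{[0]}$ and $I=B_{[1]}$, and let $U$ be the complement of the origin in $\Spec R$. The K\"unneth formula on $\PP^n\times\PP^n$ gives $H^0(U,B_{[a]})=B_{[a]}$ and
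\begin{equation}\label{eq:kun}
H^j(U,B_{[a]})=0\quad\text{for }0<j<n,\text{ and for }0<j<2n\text{ if }a\in\{0,1\}.
\end{equation}
In particular $R$ and $I$ are Cohen-Macaulay of dimension $2n+1=17$.

Given $m\geq1$, we make $B$ an $S$-algebra by $z_i=t_i^m$ and $w_i=s_i^m$. We put $N^B=N\otimes_SB$, multiplying the degrees of $N$ by $m$. All $B$-modules are graded by weight, and $B$-linear maps preserve weight. The monomials with exponents less than $m$ form an $S$-basis of $B$, and their weights have absolute value less than $(n+1)m$. Hence, functorially in $N$,
\begin{equation}\label{eq:window}
(N^B)_{[0]}\text{ is a direct sum of copies of the vector spaces }N_{[a]},\ |a|\leq n.
\end{equation}

The ideal $(z)^d$ has a linear presentation and grade at least two. So if $G$ is a free $\bk[z]$-module and $x_f\in G$ are indexed by the monomials of degree $d$ in $z$, then
\begin{equation}\label{eq:koszul}
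z_ix_{z_jh}=z_jx_{z_ih}\text{ for all }i,j,h\quad\Longrightarrow\quad x_f=fx\text{ for a unique }x\in G.
\end{equation}

\begin{lemma}\label{lem:tuples}
Let $\Phi=S(g_1,g_2)$ with $g_1\leq1$ and $g_2\leq2$. Let $f$ range over the monomials with $(g_1,g_2)+\deg f\in\{0,1\}\times\{1,2\}$. Then $x\mapsto(fx)_f$ identifies $\Phi$ with the module of tuples $x_f\in\Phi(\deg f)$ such that $z_ix_f=x_{z_if}$ and $w_jx_f=x_{w_jf}$ whenever both indices occur. A degree zero homomorphism between sums of such modules acts on tuples by a matrix over $\bk$.
\end{lemma}
\begin{proof}
The analogous statement for the variables $z$ alone is trivial if $g_1=1$ and follows from \eqref{eq:koszul} otherwise. The same holds for $w$. Now tensor the two left exact sequences over $\bk$. A tuple is a compatible family of linear maps $\Hom(\Phi,S(h))_0\to S(h)$, and homomorphisms act by precomposition.
\end{proof}

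Truncation and base change are exact, so $(\Phi/\Phi_{z\geq l})^B$ has the same description.

\subsection*{Linear complexes}

\begin{lemma}\label{lem:linear}
Let $\alpha,l\geq1$, $\beta\in\{0,1\}$ and $\kappa\in\{2,3\}$, and put $Q=(\bk[w]/(w)^{l+\beta})(\beta)$. There is a complex $P=(P_n\to\dots\to P_0)$ of finitely generated free $\bk[w]$-modules, with $P_i$ generated in degree $\alpha+i$, such that:
\begin{enumerate}
\item[(a)] $H^\kappa(P^*)=Q$, and $H^j(P^*)=0$ for all other $j$ with $0<j<n$.
\item[(b)] $H^1\Hom(P,P)$ vanishes in degrees $\geq0$.
\item[(c)] If $P$ has $\kappa=2$ and $\tilde P$ is a second such complex with $\tilde\kappa=3$, then the action on cohomology $H^1\Hom(\tilde P,P)\to\Hom(Q,\tilde Q)$ is bijective in degrees $\geq\alpha-\tilde\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the minimal free resolution of $Q$, and let $M$ be the cokernel of $L_{\kappa-1}^*\to L_\kappa^*$. It has the resolution
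\begin{equation}\label{eq:res}
0\to L_0^*\to\dots\to L_\kappa^*\to M\to0 .
\end{equation}
So $M$ has depth at least $3$ and regularity at most $\beta-\kappa<\alpha$. Thus $M_{\geq\alpha}$ has a linear resolution \cite{EG}, which we take for $P$. Let $\cA$ be the vector bundle on $\PP^n$ defined by $M$. Its dual is the syzygy bundle $\ker(L_\kappa\to L_{\kappa-1})$, whose only intermediate cohomology is $H^\kappa_*(\cA^*)=Q$. This gives (a).

Let $\tilde P$ be any second such complex. In degree $j\geq\alpha-\tilde\alpha$ we have $\Hom(\tilde P,M_{\geq\alpha})_j=\Hom(\tilde P,M)_j$. Since $H^1_*(\cA)=0$, it follows that
\[ H^1\Hom(\tilde P,P)_j=H^1(\PP^n,\tilde\cA^*\otimes\cA(j)). \]
Compute the right side using \eqref{eq:res}. The only term of total degree one in the spectral sequence is $H^{\tilde\kappa}_*(\tilde\cA^*\otimes L_i^*)=\Hom(L_i,\tilde Q)$ with $i=1+\kappa-\tilde\kappa$. If $\tilde P=P$, this is $\Hom(L_1,Q)$, which lives in negative degrees. This gives (b). In case (c) we have $i=0$, and what survives is $\Hom(Q,\tilde Q)$. The edge map is the Yoneda product with the class of \eqref{eq:res}, which is the generator of $H^2_*(\cA^*)=Q$.
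\end{proof}

\subsection*{The constants and the quiver}

For $0\leq i\leq n$, choose a graded resolution of $S(0,-i)_{[0]}$ by finitely generated free $S_{[0]}$-modules, with generators in bidegrees $(g,g)$, $g\geq0$. Extend scalars to $S$ and add $S(0,-i)$ in homological degree $-1$. Call the resulting complex $T^i$. It is exact in weight zero. Each $S_{[a]}$ is locally free over $S_{[0]}$ away from the origin, so the homology of $T^i$ has finite length in each weight and homological degree. Fix $b\geq n$ such that
\begin{equation}\label{eq:b}
(T^i)_{z\geq b}\text{ is exact in weights }|a|\leq n\text{ and homological degrees }\leq2n.
\end{equation}
Let $\delta=2$ if $p$ is odd and $\delta=3$ if $p=2$. Put
\[ \alpha_0=1+\delta(b+1),\qquad c=\alpha_0+b,\qquad C=c+\alpha_0+n . \]
Fix a power $q_0\geq C+n+4$ of $p$. From now on $m$ is any of the infinitely many positive integers for which $q=1+\delta m$ is a power of $q_0$. For $1\leq i\leq n$ and $\gamma\in\mathbb F_{q_0}^\times$ put
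\[ y_{i,\gamma}=(t_0+\gamma t_i)^m . \]

Consider the quiver with vertices $v=(\alpha,\beta,l)$, where $1\leq\alpha\leq\alpha_0$, $\beta\in\{0,1\}$ and $l\in\{1,\dots,c\}\cup\{C\}$. We call $l$ the \emph{level}, and put
\[ \sH_v=S(\alpha,\beta)/S(\alpha,\beta)_{w\geq l}=(S/(w)^{l+\beta})(\alpha,\beta). \]
The arrows and their labels are:
\begin{itemize}
\item a loop labelled $1$ at each vertex;
\item projections $(\alpha,\beta,C)\to(\alpha,\beta,c)$ and $(\alpha,\beta,c)\to(\alpha,\beta,l)$ for $l<c$, labelled $1$;
\item $z$-arrows $(\alpha,\beta,l)\to(\alpha+1,\beta,l)$, labelled $z_i$;
\item $w$-arrows $(\alpha,0,l)\to(\alpha,1,l)$ for $l\leq c$, labelled $w_j$;
\item $y$-arrows $(\alpha,\beta,C)\to(\alpha+b+1,\beta,C)$, labelled $y_{i,\gamma}h$, where $h$ is a monomial of degree $b$ in $z$.
\end{itemize}
Arrows of the first four kinds are called \emph{toric}. Multiplication by the label of an arrow $a\colon u\to v$ is a map $\sH_u^B\to\sH_v^B$. It is defined over $S$ if $a$ is toric.

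For each pair $X=(v,\kappa)$ with $\kappa\in\{2,3\}$, put $\sP_X=\bk[z](-\alpha)\otimes_\bk P$, with $P$ from Lemma \ref{lem:linear}. Its $i$th term is a sum of copies of $S(-\alpha,-\alpha-i)$, and $H^\kappa(\sP_X^*)=\sH_v$. Fix a cocycle $\chi_X\colon\sP_{X,\kappa}\to S(-\alpha,-\beta)$ representing the generator of $\sH_v$. By Lemma \ref{lem:linear}(c), each arrow $a\colon u\to v$ is induced by a chain map $\mu_a$ of homological degree $-1$ from $\sP_{(v,3)}$ to $\sP_{(u,2)}$. For a toric arrow it is defined over $S$. For a $y$-arrow it is defined over $B$, and we take it to be the label times a map over $\bk[w]$.

\subsection*{Resolutions in weight zero}

Replace each summand $S(-\alpha,-\alpha-i)$ of $\sP_{X,i}$ by $T^i(-\alpha,-\alpha)$, placing $T^i_h$ in total degree $i+h$, and discard the terms of total degree greater than $2n$. We call $i$ the \emph{column} and $h$ the \emph{row}. Let $\sD_X$ be the resulting bigraded free $S$-module, and let $F_i\sD_X$ be the sum of the columns $\leq i$. The row $-1$ is $\sP_X$, and the generators of all other rows have weight zero.

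As in Wall's construction \cite{Wa}, $\sD_X$ has a filtered differential of bidegree zero that extends the one on $\sP_X$ and induces the given one on each column. One defines it on basis elements by induction on $i$ and $h$, using that $(F_{i-1}\sD_X)_{[0]}$ is exact in total degrees less than $2n$.

\begin{lemma}\label{lem:acyclic}
Let $X=(v,\kappa)$ and $l_0\geq\alpha+b$. Put $K=((\sD_X)_{z\geq l_0})^B$ and $K^P=((\sP_X)_{z\geq l_0})^B$.
\begin{enumerate}
\item[(a)] Each $(F_iK)_{[0]}$ is exact in total degrees less than $2n$.
\item[(b)] $H^1\Hom_B(\sP_X^B,K^P)=0$.
\item[(c)] If $\kappa=2$, then $H^1\Hom_B(\sP^B_{(\tilde v,3)},K^P)\to\Hom_B(\sH_v^B,\sH_{\tilde v}^B)$ is injective for every vertex $\tilde v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds for each column by \eqref{eq:window} and \eqref{eq:b}. For (b) and (c), the corresponding $H^1$ over $S$ is the tensor product of $\bk[z](\tilde\alpha-\alpha)_{\geq l_0-\tilde\alpha}$ with $H^1\Hom(\tilde P,P)$, where $\tilde P=P$ in case (b). By \eqref{eq:window} only the weights of absolute value at most $n$ matter. In those weights the second degree is at least $l_0-\tilde\alpha-n\geq\alpha-\tilde\alpha$, so Lemma \ref{lem:linear} applies.
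\end{proof}

By the same inductive lifting, each $\mu_a$ extends to a chain map from $\sD_{(v,3)}$ to $\sD_{(u,2)}$ that takes $F_i$ into $F_{i-1}$. For a toric arrow we choose this extension once and for all over $S$, of bidegree zero. For a $y$-arrow with source $u=(\alpha,\beta,C)$, the image of $\mu_a$ lies in $((\sP_{(u,2)})_{z\geq\alpha+b})^B$. By Lemma \ref{lem:acyclic}(a) we can choose the extension over $B$ with image in $((\sD_{(u,2)})_{z\geq\alpha+b})^B$. Put
\[ l_a=c\ \text{ for a toric arrow},\qquad l_a=\alpha+b-2\ \text{ for a $y$-arrow}. \]

\section{A differential graded algebra}\label{sec:mark}

Let $D_X$ be the weight zero part of $(\sD_X/\sP_X)^B$. We regard it as a free $R$-module, graded by total degree and filtered by columns. As such it does not depend on $m$. Define the graded $R$-algebra
\[ \fB=\Big(\prod_X\End^{\geq0}(D_X)\ltimes\bigoplus_{a\colon u\to v}\Hom^{\geq0}(D_{(v,3)},D_{(u,2)})\Big)\times R\times R . \]
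Here $\End^{\geq0}$ and $\Hom^{\geq0}$ consist of filtered maps, and a map lowering total degree by $j\geq0$ has degree $j$. The product of two arrow components is zero. The two copies of $R$ have degree zero and are indexed by $\beta\in\{0,1\}$.

The $D_X$ are graded $\fB$-modules. So is $D_a=D_{(u,2)}\oplus D_{(v,3)}$, which is an extension of $D_{(v,3)}$ by $D_{(u,2)}$. So are the subquotients of these modules given by a range of columns or a range of total degrees, and the row zero part of a single column. An element of $\fB^1$ with square zero makes each of them a complex. The differentials of the $\sD_X$ and the maps $\mu_a$ define such an element $d_m$. Let $d'_m\in\fB'$ be its mirror image.

Now let $\eps^2=0$, and let $d\in\fB^1[\eps]$ and $d'\in\fB'^1[\eps]$ be square zero elements lifting $d_m$ and $d'_m$. Everything in this section also applies with $\eps$ omitted.

Over $U$, the $i$th column of $D_X[\eps]$ is locally split exact except at its two ends. Its cokernel in row zero is a deformation of a sum of copies of one line bundle. This deformation is trivial because $H^1(U,\cO)=0$. Pull these cokernels back to the preimage of $U$ in $\Spec B$, namely the complement of $V(t)\cup V(s)$, and take sections. We obtain a complex $P_X$ of free $B[\eps]$-modules deforming $\sP_X^B$, with an augmentation from $D_X\otimes B[\eps]$. Its cone $\hat D_X$ is a filtered deformation of $\sD_X^B$. In the same way we obtain $P_a$ and $\hat D_a$.

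Consider a $\fB$-module $Y$ of one of two kinds: a range of columns in some $D_X$ or $D_a$, or a free $R$-module in a single degree. Let $P_Y$ be the same range of terms of $P_X$ or $P_a$ in the first case, and $Y\otimes B[\eps]$ in the second. Shift both so that they begin in degree zero. Let $Y'$ be a $\fB'$-module of one of these kinds.

\begin{lemma}\label{lem:compare}
For $j<n$ and $i\in\{0,1\}$ there is a natural isomorphism
\[ H^j\Hom_R(Y\otimes_RY',B_{[i]}[\eps])\cong H^j(P_Y^*\otimes_{B[\eps]}P_{Y'}^*)_{[i]} . \]
\end{lemma}
\begin{proof}
By \eqref{eq:kun}, each side is the $j$th hypercohomology over $U$ of the corresponding complex of vector bundles. Every column has at least the rows $0,\dots,n$. So the map between these complexes given by the augmentations is an isomorphism on cohomology sheaves in degrees less than $n$, and injective in degree $n$.
\end{proof}

By Lemma \ref{lem:linear}(a), $H_X=H^\kappa(P_X^*)$ is a deformation of $\sH_v^B$ that is flat over $\bk[\eps]$. An arrow $a\colon u\to v$ gives a map $H_{(u,2)}\to H_{(v,3)}$, namely the connecting map of $P_a^*$. For a loop this is an isomorphism, and we use it to identify $H_{(v,2)}$ and $H_{(v,3)}$ with one module $H_v$. Each arrow then gives a map $H_u\to H_v$.

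Lemma \ref{lem:compare} expresses the following as cohomology groups of complexes $\Hom_R(Y\otimes Y',B_{[i]}[\eps])$:
\begin{enumerate}
\item[(i)] $(H_X)_{[i]}$ for $i\in\{0,1\}$, taking $Y=D_X$ and $Y'=R$;
\item[(ii)] $\Hom_{B[\eps]}(P_Y,H'_{X'})$, for $Y$ a single column or in a single degree, and $Y'=D'_{X'}$;
\item[(iii)] $(H_X\otimes_{B[\eps]}H'_{X'})_{[0]}$, taking $Y=D_X$ and $Y'=D'_{X'}$;
\item[(iv)] $H^{\kappa+2}((F_\kappa P_X)^*\otimes P'^{*}_{X'})_{[0]}$, for $X'=(v',2)$.
\end{enumerate}
In each case \emph{the preceding cohomology group vanishes}. For (i) and (ii) this is Lemma \ref{lem:linear}(a). For (iii) and (iv), note that modulo $\eps$ the complex comes by flat base change from the tensor product over $\bk$ of a complex over $\bk[w]$ and a complex over $\bk[z]$. Below degree $n$, its cohomology therefore lies in degrees $0,\kappa,\kappa',\kappa+\kappa'$. The group in degree $\kappa+\kappa'$ is then flat over $\bk[\eps]$, so in (iii) the K\"unneth map is an isomorphism, as it is modulo $\eps$. We also see that restriction from (iii) to (iv) is injective modulo $\eps$.

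We need one more piece of notation. The mirror module at $v'=(\alpha',\beta',l)$ is $\sH'_{v'}=S(\beta',\alpha')/S(\beta',\alpha')_{z\geq l}$. Let $\Phi$ be a sum of modules as in Lemma \ref{lem:tuples}, and let $l\leq c$. Define $N(\Phi,l)$ to be the module of tuples described in that lemma, with $S(\beta',\alpha')$ replaced by $H'_{(\alpha',\beta',l)}$ and multiplication by the variables replaced by the mirror arrows. It is functorial in $\Phi$ through matrices over $\bk$. At $d'_m$ it equals $(\Phi/\Phi_{z\geq l})^B$. Every generator of $\sD_X$ has bidegree at least $(1,1)$, so we can form the filtered complexes
\[ N_X=N(\sD_X(2,2),c),\qquad N_a=N(\sD_{(u,2)}(2,2),l_a)\quad\text{for }a\colon u\to v . \]
For a toric arrow, $\mu_a$ induces a map $\nu_a\colon N_{(v,3)}\to N_a$. For a $y$-arrow put $\nu_a=0$.

\begin{definition}
A \emph{marking} of $(d,d')$ consists of the following data and conditions, together with the mirror images of (M1), (M3) and (M4).

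\smallskip
(M1) Start with $v=(1,\beta,C)$ and a monomial $f$ of degree $1-\beta$ in $z$. Follow any path without $w$-arrows, multiplying $f$ by the labels, with the $z_i$ and $y_{i,\gamma}$ treated as independent commuting symbols. For each pair $(v,f)$ so obtained we are given $x_{v,f}\in(H_v)_{[0]}$. Each such arrow $a\colon u\to v$ with label $h$ takes $x_{u,f}$ to $x_{v,fh}$. At $v=(\alpha_0,\beta,C)$, with $f_0=z_0^{1-\beta+\delta b}$, we require in $(H_v)_{[1]}$ that
\begin{equation}\label{eq:fermat}
(t_0+\gamma t_i)\,x_{v,f_0y_{i,\gamma}^\delta}=t_0\,x_{v,f_0z_0^\delta}+\gamma t_i\,x_{v,f_0z_i^\delta}\quad\text{for all }i,\gamma .
\end{equation}

(M2) Let $v=(\alpha,\beta,l)$ and $v'=(\alpha',\beta',l')$ satisfy $\min(l,l')\leq c$. For each monomial $f\in S$ of bidegree $(\alpha+\beta'-2,\beta+\alpha'-2)$ we are given $\theta_{v,v',f}\in(H_v\otimes H'_{v'})_{[0]}$. A toric arrow with label $h$, acting on either factor, takes the element indexed by $f$ to the one indexed by $fh$.

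\smallskip
(M3) We are given filtered maps $\pi_X\colon\hat D_X\to N_X$ and $\pi_a\colon\hat D_a\to N_a$ of degree zero, called \emph{frames}. They take the row $-1$ to the row $-1$ and the other rows to the other rows. Each $\pi_X$ is a chain map. For $a\colon u\to v$, the restriction of $\pi_a$ to $\hat D_{(u,2)}$ is $\pi_{(u,2)}$ followed by the projection to level $l_a$, and $\pi_ad-d\pi_a$ is the composite
\[ \hat D_a\to\hat D_{(v,3)}\xrightarrow{\ \pi_{(v,3)}\ }N_{(v,3)}\xrightarrow{\ \nu_a\ }N_a . \]

(M4) Let $X=(v,\kappa)$ with $v=(\alpha,\beta,l)$, and put $v'=(2-\beta,1,c)$. Following $\pi_X$ by $\chi_X$ gives a map $P_{X,\kappa}\to N(S(2-\alpha,2-\beta),c)$. For each monomial $f$ of degree $\alpha-1$ in $z$, its $f$-component is a map $P_{X,\kappa}\to H'_{v'}$. We require this component and $\theta_{v,v',f}$ to have the same image in the group (iv).
\end{definition}

The pair $(d_m,d'_m)$ has a \emph{standard marking}. We take $x_{v,f}=f$ and $\theta_{v,v',f}=f$. The frame $\pi_X$ is the quotient map, and $\pi_a$ is the quotient map on $\hat D_{(u,2)}$ and zero on the summand $\hat D_{(v,3)}$. Condition (M3) holds by the choice of the $\mu_a$. Equation \eqref{eq:fermat} holds because
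\[ (t_0+\gamma t_i)^q=t_0^q+\gamma t_i^q . \]

Recall that a Maurer-Cartan element of a dg algebra $(\fA,\partial)$ is an element $\phi\in\fA^1$ with $\partial\phi+\phi^2=0$. Write $\fA_\phi$ for $\fA$ with the differential $\partial+[\phi,-]$. Then $H^1(\fA_\phi)$ is the space of first order deformations of $\phi$, modulo the gauge action of $1+\eps\fA^0$.

\begin{prop}\label{prop:dga}
There is a dg $R$-algebra $\fA$, independent of $m$ and MCM as an $R$-module, with Maurer-Cartan elements $\phi_m$, such that:
\begin{enumerate}
\item[(a)] $\fB$ is a quotient of $\fA$, and $\phi_m$ maps to $d_m$;
\item[(b)] $H^1(\fA_{\phi_m})=0$ provided that every marked $(d,d')$ deforming the standard marked $(d_m,d'_m)$ can be made constant by the action of $1+\eps(\fB^0\times\fB'^0)$.
\end{enumerate}
\end{prop}
\begin{proof}
The data of a marking form a finite family of classes in groups of the types (i)--(iii) and their mirror images, all with $\kappa=\kappa'=2$ wherever an $H_v$ or $H'_{v'}$ occurs. For the elements $x_{v,f}$ we take for $Y'$ the copy of $R$ in $\fB'$ with index $\beta$. A frame is the family of its components, on each total degree of $D_X$ or $D_a$ and on each term of $P_X$ or $P_a$.

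The conditions on a marking are linear equations in groups of the types (i)--(iv) and their mirror images. An equation involving arrows is imposed in the group with $\kappa=3$, by applying a loop to the terms that involve no arrow. This includes the equations defining $N(\Phi,l)$. Each term of an equation is built from the following operations:
\begin{itemize}
\item matrices over $\bk$, and multiplication by some $t_i$ or $s_i$;
\item restriction along a homomorphism of $\fB$-modules or $\fB'$-modules, for example an augmentation or the inclusion of a step of the filtration;
\item at most one connecting map for a short exact sequence of such modules.
\end{itemize}
Indeed, an arrow is the connecting map of $D_a$. The differential between two adjacent total degrees, or between two adjacent terms of $P_X$ or $P_a$, is the connecting map of the corresponding subquotient.

Thus the unknowns lie in groups $H^0(\fM_i)$ and the equations lie in groups $H^1(\fN_j)$. Here the $\fM_i$ and $\fN_j$ are shifts of graded $\fB\otimes\fB'$-modules $\Hom_R(Y\otimes Y',B_{[e]})$ with $|e|\leq1$, and their differentials are given by the action of $d$ and $d'$. Each term of an equation is the connecting map of an extension of dg modules that does not depend on $d$ or $d'$. For a homomorphism we use its mapping cone, and for a composite we use pullback and pushout. Adding these extensions gives
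\[ 0\to\bigoplus\fN_j\to\fM\to\bigoplus\fM_i\to0 . \]
We have seen that $H^0(\fN_j)=0$. Hence $H^0(\fM)$, computed with the differential twisted by $(d,d')$, is exactly the set of markings of $(d,d')$.

Let $\fA$ be the triangular dg algebra with diagonal entries $\fB'^{\,\mathrm{op}}$ and $\fB$ and off-diagonal entry $\fM[-1]$. It does not involve $m$, and it is MCM because $B_{[e]}$ is MCM for $|e|\leq1$. With the usual signs, a Maurer-Cartan element is a pair $(d,d')$ together with a $0$-cocycle of $\fM$. The off-diagonal gauge transformations change this cocycle by arbitrary coboundaries. Let $\phi_m$ represent the standard marking. Both assertions follow.
\end{proof}

\section{A rigidity theorem}\label{sec:rigid}

\begin{thm}\label{thm:rigid}
$H^1(\fA_{\phi_m})=0$ for every $m$.
\end{thm}

Fix a marked pair $(d,d')$ deforming the standard one. Each $H_v$ is a cyclic $B[\eps]$-module. Choose a generator $e_v$ lifting the generator of $\sH_v^B$, and similarly $e'_{v'}$. We are free to rescale a generator by $1+\eps\lambda$ with $\lambda\in R$. An arrow $u\to v$ with label $h$ sends $e_u$ to $(h+\eps\xi)e_v$ for a unique $\xi\in\sH_v^B$. Call the arrow \emph{standard} if $\xi=0$.

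We use two facts about $B/(w)^lB$. It is free over $\bk[t]$, and it vanishes in $s$-degrees $\geq(l+n)m$. Write $J_l$ and $J'_l$ for the weight zero parts of $(w)^lB$ and $(z)^lB$.

\begin{lemma}\label{lem:step1}
The generators can be chosen so that all arrows other than the $w$-arrows are standard. There are then $\lambda_0,\lambda_1\in R$ such that $x_{v,f}=(1+\eps\lambda_\beta)fe_v$ for all $v$ and $f$.
\end{lemma}
\begin{proof}
Modulo $\eps$, each $x_{v,f}$ is a nonzero form in $t$, hence a nonzerodivisor. So by (M1), two paths without $w$-arrows induce the same map if they have the same ends and the same product of labels.

Fix $\beta$ and work at level $C$. Let the $z$-arrows out of $(\alpha,\beta,C)$ be $z_i+\eps\xi_i^\alpha$. Comparing the two paths with product $z_iz_j$ gives
\[ z_i(\xi_j^{\alpha+1}-\xi_j^\alpha)=z_j(\xi_i^{\alpha+1}-\xi_i^\alpha). \]
By \eqref{eq:koszul} we can rescale the generators, one after another, so that $\xi_i^\alpha=\xi_i$ is independent of $\alpha$. Put $\tilde z_i=z_i+\eps\xi_i$. The $y$-arrows commute with the $z$-arrows, so they too are independent of $\alpha$. Compare the paths whose labels are $(y_{i,\gamma}z_jh)\cdot z_k$ and $(y_{i,\gamma}z_kh)\cdot z_j$. By \eqref{eq:koszul} again, the arrow labelled $y_{i,\gamma}h$ is $(y_{i,\gamma}+\eps\xi_{i,\gamma})h(\tilde z)$, with $\xi_{i,\gamma}$ independent of $h$.

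Put $r=q-m\geq m$. Since $\delta$ is invertible in $\bk$, the linear part of \eqref{eq:fermat} is
\begin{equation}\label{eq:lin}
(t_0+\gamma t_i)^r\xi_{i,\gamma}=t_0^r\xi_0+\gamma t_i^r\xi_i\quad\text{in }B/(w)^{C+\beta}B .
\end{equation}
Modulo $(t_0+\gamma t_i)^r$ we thus have $t_0^r\xi_0\equiv-\gamma t_i^r\xi_i$, and also $t_0^q\equiv-\gamma t_i^q$. Therefore
\[ (t_0t_i)^r(z_i\xi_0-z_0\xi_i)=t_i^q\cdot t_0^r\xi_0-t_0^q\cdot t_i^r\xi_i\equiv0 . \]
So $z_i\xi_0-z_0\xi_i$ is divisible by $\prod_\gamma(t_0+\gamma t_i)^r$, a form of degree at least $(q_0-1)m$. On the other hand, it has weight $2m$ and $s$-degree less than $(C+n+1)m$. Its $t$-degree is therefore less than $(C+n+3)m\leq(q_0-1)m$, so it is zero.

It follows that $\xi_i=\lambda z_i$ for some $\lambda\in R$. Then \eqref{eq:lin} gives $\xi_{i,\gamma}=\lambda y_{i,\gamma}$. Rescaling $e_{(\alpha,\beta,C)}$ by $(1+\eps\lambda)^\alpha$ makes all arrows at level $C$ standard. At the lower levels, take for generators the images of these under the projections. The $z$-arrows commute with the projections, so they are standard too.

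It suffices to check the last assertion at $v=(1,\beta,C)$. It is clear for $\beta=1$. For $\beta=0$ it follows from $z_jx_{v,z_i}=z_ix_{v,z_j}$ and \eqref{eq:koszul}.
\end{proof}

We apply the lemma on both sides of the mirror. We may still rescale all the $e_v$ with a given $\beta$ by a common factor, and likewise all the $e'_{v'}$ with a given $\beta'$.

\begin{lemma}\label{lem:step2}
After such a rescaling, all arrows are standard and $\theta_{v,v',f}=f\,e_v\otimes e'_{v'}$. For $v$ of level at most $c$, the generator $e_v$ identifies $H_v$ with $\sH_v^B[\eps]$. The mirror statements hold as well.
\end{lemma}
\begin{proof}
Fix $\beta$ and $\beta'$. Take $v=(2-\beta',\beta,l)$ and $v'=(2-\beta,\beta',l')$, so that the only monomial in (M2) is $f=1$. For $(l,l')=(c,C)$ we have $\theta_{v,v',1}=(1+\eps\lambda)e_v\otimes e'_{v'}$ with $\lambda\in R/J_{c+\beta}$, since $C\geq c+n+1$. For $(l,l')=(C,c)$ we get an element of $R/J'_{c+\beta'}$. Projecting to $(c,c)$ shows that the two agree modulo $J_{c+\beta}+J'_{c+\beta'}$. So they have a common lift $\lambda_{\beta\beta'}\in R$.

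Every other $\theta$ with these values of $\beta,\beta'$ is the image of one of these two under projections, $z$-arrows and mirror images of $z$-arrows. Those are standard, so
\[ \theta_{v,v',f}=(1+\eps\lambda_{\beta\beta'})f\,e_v\otimes e'_{v'} \]
in all cases. Using the four available rescalings, we arrange that $\lambda_{11}=\lambda_{10}=\lambda_{01}=0$.

Let $w_j+\eps\xi_j$ be a $w$-arrow out of $v=(\alpha,0,l)$. Apply it to $\theta_{v,v',f}$, where $v'=(2,\beta',C)$ and $f=z_0^{\alpha+\beta'-2}$. This is possible for $\beta'=1$, and also for $\beta'=0$ if $\alpha\geq2$. By (M2),
\[ f\cdot\big(\xi_j+w_j(\lambda_{0\beta'}-\lambda_{1\beta'})\big)=0\quad\text{in }B/\big((w)^{l+1}+(z)^{C+\beta'}\big)B . \]
The bracket has weight $-m$ and may be taken of $s$-degree less than $(c+n+1)m$. The product then has $t$-degree less than $(c+n+\alpha_0)m=Cm$. So the bracket vanishes modulo $(w)^{l+1}$. The case $\beta'=1$ gives $\xi_j=0$. The case $\beta'=0$, $\alpha=2$, $l=c$ then gives $w_j\lambda_{00}\in(w)^{c+1}B$ for all $j$, that is, $\lambda_{00}\in J_c$. By symmetry $\lambda_{00}\in J'_c$. Since $\min(l,l')\leq c$ in (M2), the factor $1+\eps\lambda_{00}$ acts trivially.

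Finally let $v=(\alpha,0,l)$ and $\bar v=(\alpha,1,l)$ with $l\leq c$. For a monomial $f$ in $w$ of degree $l$, write $fe_v=\eps\zeta_f$ with $\zeta_f\in\sH_v^B$. For one of degree $l+1$, write $fe_{\bar v}=\eps\zeta_f$ with $\zeta_f\in\sH_{\bar v}^B$. The $w$-arrows are standard, so $w_j\zeta_f=\zeta_{w_jf}$. Apply \eqref{eq:koszul} in the variables $w$, followed by truncation and base change. It shows that such tuples form the module
\[ \big(S(\alpha,-l)/S(\alpha,-l)_{w\geq l}\big)^B=0 . \]
So $e_v$ defines a surjection $\sH_v^B[\eps]\to H_v$, which is an isomorphism by flatness. The same holds for $\bar v$.
\end{proof}

The frames have not been used so far. We now know that their targets are constant.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We verify the condition in Proposition \ref{prop:dga}(b). By Lemmas \ref{lem:step2} and \ref{lem:tuples}, the generators $e'_{v'}$ identify $N_X$ and $N_a$ with the constant deformations of
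\[ \sD_X^B/K_X\qquad\text{and}\qquad\sD_{(u,2)}^B/K_a , \]
where $K_X=((\sD_X)_{z\geq c+2})^B$ and $K_a=((\sD_{(u,2)})_{z\geq l_a+2})^B$. Lemma \ref{lem:acyclic} applies to both $K_X$ and $K_a$. We trivialize the deformation in three stages.

\smallskip
\emph{The complexes $P_X$.} Their terms are free and the standard frame is surjective. So we can identify $P_X$ with $\sP_X^B[\eps]$ termwise in such a way that $\pi_X$ is constant. The differential then differs from the standard one by $\eps\eta$, where $\eta$ is a $1$-cocycle of $\Hom_B(\sP_X^B,K_X^P)$. By Lemma \ref{lem:acyclic}(b) it is a coboundary there. Changing the identification accordingly makes the differential constant and keeps $\pi_X$ constant.

Now $e_v=(1+\eps\lambda)[\chi_X]$ in $H_X$ for some $\lambda\in R$. Condition (M4) and Lemma \ref{lem:step2} give
\[ \lambda f=0\quad\text{in }B/\big((w)^{l+\beta}+(z)^{c+1}\big)B \]
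for all monomials $f$ of degree $\alpha-1$ in $z$. Hence $\lambda\in J_{l+\beta}+J'_{c+2-\alpha}$. The first ideal kills $\sH_v^B$. The second multiplies $\sP_X^B$ into $K_X^P$, so it acts without changing $\pi_X$. After multiplying our identification by a scalar we may therefore assume that $e_v=[\chi_X]$.

\smallskip
\emph{The complexes $P_a$.} Let $a\colon u\to v$. Then $P_a$ is a termwise split extension of $P_{(v,3)}$ by $P_{(u,2)}$. Choose a splitting, lifting the standard one, on which $\pi_a$ vanishes. By (M3), the off-diagonal part of the differential is $\mu_a+\eps\eta$, where $\eta$ is a $1$-cocycle with values in $K_a^P$. The arrow $a$ is standard, so $\eta$ induces the zero map $\sH_u^B\to\sH_v^B$. By Lemma \ref{lem:acyclic}(c) it is the coboundary of a map with values in $K_a^P$. Changing the splitting by this map makes both $P_a$ and $\pi_a$ constant.

\smallskip
\emph{The remaining rows.} The standard frames are surjective on each step of the filtration. So after applying an element of $1+\eps\End^0(D_X)$, the frame $\pi_X$ is constant on all of $\hat D_X$. The differential of $\hat D_X$, including the augmentation, then differs from the standard differential $d_m$ by $\eps\eta$. Here $\eta$ is filtered, vanishes on the row $-1$, takes values in $K_X$, and anticommutes with $d_m$.

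We construct a filtered map $g\colon D_X\to(K_X)_{[0]}$ of degree zero with $\eta=d_mg-gd_m$, where $g$ is taken to be zero on the row $-1$. Proceed by induction on total degree. Let $x$ be a basis element of column $i$ and total degree $j\leq2n$. Then $\eta(x)+g(d_mx)$ is a cycle of $(F_iK_X)_{[0]}$ in degree $j-1$. By Lemma \ref{lem:acyclic}(a) it is the boundary of an element $g(x)\in(F_iK_X)_{[0]}$. This element has no component in the row $-1$, because that row meets $F_i$ only in total degrees at most $i-1<j$. So $g\in\End^0(D_X)$. Conjugation by $1+\eps g$ makes $\hat D_X$ constant and preserves $\pi_X$.

For an arrow $a$, first apply an element of $1+\eps\Hom^0(D_{(v,3)},D_{(u,2)})$ to make $\pi_a$ constant. Then repeat the same induction with $K_a$ in place of $K_X$. This makes $\hat D_a$ constant.

\smallskip
We have found an element of $1+\eps\fB^0$ taking $d$ to $d_m$. The augmentations are now constant, so the trivializations of $P_X$ and $P_a$ that it induces are the ones chosen above. Do the same on the mirror side. All the generators $e_v$ and $e'_{v'}$ are then constant. Hence so are the frames and the elements $\theta$. The elements $x_{v,f}$ and their mirror images are constant up to the four scalars from Lemma \ref{lem:step1}. These are absorbed by the four extra copies of $R$ in $\fB$ and $\fB'$.
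\end{proof}

\begin{proof}[Proof of Theorem A]
Complete $R$ and $\fA$ at the origin, and let $\Sigma$ be a Noether normalization of the completion of $R$. By flat base change $H^1(\fA_{\phi_m})$ is still zero. The dg $\fA$-modules concentrated in the range of degrees of $\fA$ are the modules over a module-finite $\Sigma$-algebra $\Lambda$. It is generated by $\fA$, the differential, and the projections onto the degrees in this range.

Let $M_m$ be the free graded left $\fA$-module of rank one, with its differential twisted by right multiplication by $\phi_m$. It is free over $\Sigma$, of rank independent of $m$. Every self-extension of $M_m$ splits as an extension of graded modules, so
\[ \Ext^1_\Lambda(M_m,M_m)=H^1(\fA_{\phi_m})=0 . \]
An isomorphism $M_m\cong M_{\tilde m}$ is given by a unit of $\fA^0$. Its image in $\fB$ conjugates $d_m$ to $d_{\tilde m}$. For $X=((1,1,c),2)$, Lemma \ref{lem:compare} gives $H^2(D_X^*)=R/J_{c+1}$. This module has finite length, and the length tends to infinity with $m$. So the $M_m$ fall into infinitely many isomorphism classes.
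\end{proof}

\section{Commutative rings}\label{sec:comm}

Let $\Sigma$ be a power series ring over $\bk$ and let $\Lambda$ be a module-finite $\Sigma$-algebra. A \emph{lattice} is a $\Lambda$-module that is free of finite rank over $\Sigma$.

\begin{prop}\label{prop:transfer}
There are a complete local normal Gorenstein domain $\hat\Gamma$ with coefficient field $\bk$ and an assignment $M\mapsto\hat N_M$ from lattices to MCM $\hat\Gamma$-modules with the following properties. The rank of $\hat N_M$ is $3\operatorname{rank}_\Sigma M$. If $M$ is rigid then so is $\hat N_M$. If $\hat N_M\cong\hat N_{M'}$ then $M\cong M'$.
\end{prop}
\begin{proof}
\emph{A quadratic presentation.} Choose generators $X_1=1,X_2,\dots,X_h$ of $\Lambda$ as a $\Sigma$-module. As an algebra, $\Lambda$ is defined by $X_1=1$ and finitely many relations of the forms $\sum\sigma_lX_l=0$ and $X_iX_j=\sum\sigma_lX_l$, with $\sigma_l\in\Sigma$. For each coefficient $\sigma$ that occurs, add a generator $Y_\sigma$ with the relation $Y_\sigma=\sigma$, and replace $\sigma X_l$ by $Y_\sigma X_l$.

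Let $V$ be the free $\Sigma$-module on these generators and one more, $X_0$. Let $\Rel\subset V\otimes V$ be spanned by the commutators of the generators with $X_0$, the elements $X_0X_1-X_0^2$ and $X_0Y_\sigma-\sigma X_0^2$, and the remaining relations. The latter are quadratic, have coefficients in $\bk$, and do not involve $X_0$. Looking at the monomials that involve $X_0$, we see that $\Rel$ is a direct summand of $V\otimes V$.

A lattice $M$ gives a map $\rho\colon V\to\End_\Sigma(M)$ with $\rho(X_0)=1$, whose square vanishes on $\Rel$. For two lattices put $W=\Hom_\Sigma(M,M')$, and consider the complex
\begin{equation}\label{eq:three}
W^3\longrightarrow(W\otimes V^*)^2\longrightarrow W\otimes\Rel^*
\end{equation}
with maps $(f_0,f_1,f_2)\mapsto(\rho'f_0-f_1\rho,\ \rho'f_1-f_2\rho)$ and $(\xi_1,\xi_2)\mapsto(\xi_2\rho+\rho'\xi_1)|_{\Rel}$. Its $H^0$ is $\Hom_\Lambda(M,M')$. Modulo coboundaries, a $1$-cocycle has $\xi_1(X_0)=\xi_2(X_0)=0$. The commutators then force $\xi_1=\xi_2$, and the other relations say that $\xi_1$ is a derivation of $\Lambda$. So $H^1$ is $\Ext^1_\Lambda(M,M')$.

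\smallskip
\emph{Three line bundles.} Over $\Spec\Sigma$, take $\PP(V)\times\PP^1$, where $H^0(\PP(V),\cO(1))=V^*$. Put $E_1=\cO$ and $E_2=\cO(1,-2)$. Then $\RHom(E_1,E_2)=V^*[-1]$ and $\RHom(E_2,E_1)=0$. The quotient map $V\otimes V\to(V\otimes V)/\Rel$ defines an extension
\[ 0\to E_2\otimes\big((V\otimes V)/\Rel\big)\to\cG\to E_1\otimes V\to0 . \]
It satisfies $\RHom(\cG,E_1)=V^*$ and $\RHom(\cG,E_2)=\Rel^*[-1]$. Let $\PP(\cG)$ be the bundle of lines in $\cG$. For $\cF$ pulled back from the base we have $\RHom(\cO(-1),\cF)=\RHom(\cG,\cF)$ and $\RHom(\cF,\cO(-1))=0$.

Let $Z=\PP(\cG)\times\PP^1\times\PP^1\times\PP^1$. Pull back $E_1$ and $E_2$, and put $E_0=\cO(-1)\boxtimes\cO(2,0,0)$. Finally, tensor all three bundles with $\cO(0,-1,1)$, so that neither $E_i$ nor $E_i^{-1}$ has any cohomology. We have $\RHom(E_i,E_i)=\Sigma$, and $\RHom(E_j,E_i)=0$ for $j>i$. Moreover
\[ \RHom(E_0,E_1)=\RHom(E_1,E_2)=V^*[-1],\qquad\RHom(E_0,E_2)=\Rel^*[-2], \]
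and the Yoneda product is the restriction $V^*\otimes V^*\to\Rel^*$.

For a lattice $M$, the map $\rho$ gives classes in $\Ext^1(M\otimes E_0,M\otimes E_1)$ and $\Ext^1(M\otimes E_1,M\otimes E_2)$ with product zero. They define a vector bundle $\cE_M$, filtered with quotients $M\otimes E_i$. The spectral sequence for $\RHom_Z(\cE_M,\cE_{M'})$ has a single nonzero row, which is \eqref{eq:three}. Thus
\begin{equation}\label{eq:ff}
\Ext^i_Z(\cE_M,\cE_{M'})=\Ext^i_\Lambda(M,M')\quad\text{for }i=0,1 .
\end{equation}

\smallskip
\emph{The ring.} Let $Z_\bk$ be the closed fiber of $Z$. It has dimension $N\geq6$. Let $\omega$ be the relative canonical bundle. Let $\cF$ range over $\cO$, the $E_i$ and the $E_i^{-1}\otimes E_j$. Choose a very ample $\cO_Z(1)$ such that $\omega^{-1}(1)$ is very ample, and such that on $Z_\bk$ the bundles $\cF(j)$ and $\cF\otimes\omega(j)$ have only $H^0$ for $j>0$ and only $H^N$ for $j<0$. By Bertini's theorem and lifting of sections, there is a divisor $Y\in|\omega^{-1}(1)|$ that is smooth over $\Sigma$. It is connected, its relative canonical bundle is $\cO_Y(1)$, and there are exact sequences
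\begin{equation}\label{eq:restrict}
0\to\cF\otimes\omega(j-1)\to\cF(j)\to\cF(j)|_Y\to0 .
\end{equation}
Put $\Gamma=\bigoplus_jH^0(Y,\cO(j))$ and $N_M=\bigoplus_jH^0(Y,\cE_M(j))$.

If $\cF$ is $\cO$ or $E_i$, then no twist of $\cF$ or $\cF\otimes\omega$ has intermediate cohomology on $Z_\bk$. By \eqref{eq:restrict}, no twist of $\cF$ has intermediate cohomology on $Y_\bk$. So $\Gamma$ and $N_M$ are flat over $\Sigma$, and their formation commutes with passage to the closed fiber, where they are Cohen-Macaulay of dimension $N$. The closed fiber of $\Gamma$ is Gorenstein because $\omega_{Y_\bk}=\cO(1)$. The ring $\Gamma$ is a normal domain because $Y$ is regular and connected. Let $\hat\Gamma$ and $\hat N_M$ be the completions at the homogeneous maximal ideal. By excellence, $\hat\Gamma$ is a normal Gorenstein domain, and $\hat N_M$ is MCM of the stated rank.

Now let $\cF=E_i^{-1}\otimes E_{i'}$. On $Z_\bk$, and hence on $Z$, all twists of $\cF\otimes\omega$ have $H^1=H^2=0$, and the nonpositive twists have $H^0=0$. For the twist by zero this follows from Serre duality, as $N-2>2$. Also $H^1(\cF(j))=0$ for $j\neq0$, and $H^0(\cF(j))=0$ for $j<0$. The ideal $\Gamma_+$ has grade $N\geq3$ on $N_M$. So \eqref{eq:restrict} and \eqref{eq:ff} give
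\[ \Ext^1_\Gamma(N_M,N_M)=\bigoplus_j\Ext^1_Y(\cE_M,\cE_M(j))=\Ext^1_\Lambda(M,M). \]
Thus $\hat N_M$ is rigid if $M$ is. In the same way, $\Hom_\Gamma(N_M,N_{M'})$ is non-negatively graded, with degree zero part $\Hom_\Lambda(M,M')$. Its completion is the product of its graded pieces. Hence the degree zero parts of mutually inverse maps between $\hat N_M$ and $\hat N_{M'}$ are mutually inverse maps between $M$ and $M'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem A and Proposition \ref{prop:transfer}, some $\hat\Gamma$ has infinitely many non-isomorphic rigid MCM modules of the same rank. Their indecomposable summands are rigid and MCM, of bounded rank. Only finitely many modules of a given rank can be built from finitely many summands. So infinitely many non-isomorphic summands occur, and infinitely many of them have the same rank. These also have the same multiplicity.
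\end{proof}

\section{Questions and conjectures}

The characteristic enters only through equation \eqref{eq:fermat} and Lemma \ref{lem:step1}. They supply a fixed system of equations with solutions of unbounded degree that are rigid in a long range of degrees. We know of no substitute in characteristic zero, and our result says nothing about that case.

\begin{question}
Does the conjecture of Dao and Shipman hold for complete local rings containing $\mathbb Q$?
\end{question}

The ring $\hat\Gamma$ is a family of cones over a base of dimension $17$, so its singularity is far from isolated. Its dimension and the rank of the modules are very large, and we have made no attempt to reduce them. In particular, our examples do not bear on the third conjecture of \cite[\S4]{DS}, which concerns modules of rank one. The ring is Gorenstein, but nothing in the construction makes it a complete intersection.

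\begin{question}
Can a complete intersection, or a hypersurface, have infinitely many rigid MCM modules of bounded multiplicity?
\end{question}

\end{document}
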